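\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
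\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}

\title{Centers of blocks with one simple module\\and arbitrary defect group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $B$ be a block of a finite group over an algebraically closed field $F$ of characteristic $p$. Suppose that $B$ has only one simple module, and let $D$ be a defect group. We prove that $\dim\Z(B)\le\dim\Z(FD)$, with equality if and only if $B$ is nilpotent. There is no restriction on $p$ or $D$. For abelian $D$ we also describe the algebra $\Z(B)$, extending a theorem of Landrock and Sambale on defect groups of order $16$. Our inequality is the case $l(B)=1$ of the conjecture $k(B)\le l(B)k(D)$ of Malle and Navarro. We show that this conjecture and its companion $k(B)\le k_0(B)k(D')$ are false in general.
\end{abstract}

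\textbf{Keywords:} center of a block, one simple module, nilpotent block, Malle--Navarro conjecture\\
\textbf{AMS classification:} 20C20, 20C25

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $B$ be a block of $FG$ with defect group $D$. We write $k(B)=\dim\Z(B)$, $k_0(B)$ and $l(B)$ for the numbers of irreducible characters, of irreducible characters of height $0$ and of simple modules of $B$. The class number of a group $H$ is denoted by $k(H)$. If $B$ is nilpotent, then $l(B)=1$ and $\Z(B)\cong\Z(FD)$ by Broué--Puig~\cite{BP} and Puig~\cite{Puig}. We study $\Z(B)$ under the weaker hypothesis $l(B)=1$.

Non-nilpotent blocks of this kind with normal abelian defect group were investigated in \cite{BG,HK,BKL}, and Kessar~\cite{Kessar} treated the defect group $C_3\times C_3$. Landrock--Sambale~\cite{LS} determined $\Z(B)$ when $D$ is elementary abelian of order $16$. The classification of the finite simple groups has since led to much stronger results. Eaton~\cite{Eaton} and Eaton--Livesey~\cite{EL} found the Morita equivalence classes for this defect group and for all abelian $2$-groups of rank $4$. Following work of Malle--Navarro--Späth~\cite{MNS}, Jiang--Zhang--Zhou~\cite{JZZ} proved that a block with one simple module and abelian defect group is inertial. Most recently, Zhang--Zhou~\cite{ZZ} showed that every block with one simple module is Morita equivalent to a block of a solvable group. They also showed that a block is nilpotent if it is Morita equivalent over $F$ to the group algebra of a $p$-group.

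For non-abelian $D$ these results do not say how $\Z(B)$ compares with $\Z(FD)$. The solvable groups involved can be very complicated (see \cite{Sambale}), and $\Z(B)$ need not even have the dimension of the center of the Brauer correspondent (see Section~\ref{sec:remarks}). Our main theorem gives the optimal bound, and it shows that this dimension alone detects nilpotency.

\begin{Theorem}\label{main}
Let $B$ be a block with defect group $D$ and $l(B)=1$. Then
\[\dim\Z(B)\le\dim\Z(FD),\qquad\text{that is,}\qquad k(B)\le k(D).\]
Moreover, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $k(B)=k(D)$.
\item $\Z(B)\cong\Z(FD)$.
\item $B$ is nilpotent.
\end{enumerate}
\end{Theorem}

For abelian $D$ the inequality is classical, and the case of equality goes back to Okuyama--Tsushima~\cite{OT}. In this situation a short computation on top of \cite{JZZ} yields the multiplication in $\Z(B)$ as well. Let $Q^+\in FD$ be the sum of the elements of a subgroup $Q\le D$.

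\begin{Theorem}\label{abelian}
Let $B$ be a block with abelian defect group $D$, inertial quotient $E$ and $l(B)=1$.
\begin{enumerate}[(i)]
\item There is a twisted group algebra $\bigoplus_{e\in E}FD\,\hat e$ of $D\rtimes E$ such that $\Z(B)\cong\bigl(\bigoplus_{e\in E}FD\,[D,e]^+\hat e\bigr)^E$.
\item If $E$ is abelian, then $\Z(B)$ and $(FD)^E$ have the same Loewy length.
\item If $D\rtimes E\cong\AGL(1,q)\times\AGL(1,q)$ for a power $q>2$ of $p$, then
\[\Z(B)\cong F[X,Y,Z_1,\ldots,Z_{2q-4}]/\langle X^2,\,Y^2,\,XZ_i,\,YZ_i,\,Z_iZ_j\rangle.\]
\end{enumerate}
\end{Theorem}

The blocks considered in \cite{LS} satisfy $D\rtimes E\cong A_4\times A_4$. Their center is therefore the case $q=4$ of (iii).

Malle--Navarro~\cite{MN} conjectured that every block satisfies $k(B)\le l(B)k(D)$ and $k(B)\le k_0(B)k(D')$; see \cite{Malle,Brenner} for results on quasisimple and linear groups. Theorem~\ref{main} confirms the first inequality for $l(B)=1$. One would like to remove this hypothesis, but that is impossible.

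\begin{Theorem}\label{counter}
For every $c>0$ there is a solvable group whose principal $2$-block $B$, with defect group $D$, satisfies
\[k(B)>c\,l(B)k(D)\qquad\text{and}\qquad k(B)>c\,k_0(B)k(D').\]
\end{Theorem}

In Section~\ref{sec:red} we check that the reduction of Zhang--Zhou preserves defect groups, and Section~\ref{sec:abelian} contains the proof of Theorem~\ref{abelian}. The classification and the preprints \cite{JZZ,ZZ} are used only to pass from blocks to twisted group algebras and back. After some preparation in Section~\ref{sec:tools}, we prove the inequality in Section~\ref{sec:ineq} and settle the case of equality in Section~\ref{sec:equal}. The counterexamples are constructed in Section~\ref{sec:counter}, which is independent of the rest. For general block theory we refer to \cite{Navarro}. All groups are finite and all modules are finite-dimensional. If $K$ acts on a set $\Omega$, then $\Omega^K$ is the set of fixed points and $\Omega/K$ is a set of orbit representatives.

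\section{Reduction to solvable groups}\label{sec:red}

A \emph{twisted group algebra} of a group $K$ is a graded algebra $A=\bigoplus_{g\in K}A_g$ in which every $A_g$ is spanned by a unit. It is a sum of blocks of a central extension of $K$ by a $p'$-group, so the usual theory applies to it. The group $K$ acts on $A$ by conjugation. We write $l(A)$ for the number of simple $A$-modules, and we put $A_H:=\bigoplus_{h\in H}A_h$ for $H\le K$.

If $U\le K$ is a $p$-subgroup, there is a unique graded isomorphism $A_U\cong FU$, which we treat as an identification. By uniqueness, $A_{\CC_K(U)}$ commutes with $U$. If $R$ is a normal $p$-subgroup of $H$, then $A_{H/R}:=A_H/\J(FR)A_H$ is a twisted group algebra of $H/R$ with the same simple modules as $A_H$.

The next result is essentially \cite[Theorem~1.1]{ZZ}. We go through the reduction because the assertion on $D$ is not part of that theorem.

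\begin{Proposition}\label{reduction}
Let $B$ be a block with defect group $D$ and $l(B)=1$. Then $B$ is Morita equivalent to a twisted group algebra of a solvable group $L$ such that $\OO_{p'}(L)=1$ and the Sylow $p$-subgroups of $L$ are isomorphic to $D$.
\end{Proposition}
\begin{proof}
Put $Z:=\OO_{p'}(\Z(G))$. Among the blocks which are Morita equivalent to $B$ and have defect group isomorphic to $D$, we choose $B$ with $|G:Z|$ minimal. By the Fong--Reynolds theorem, every block of a normal subgroup covered by $B$ is $G$-stable. Suppose that $B$ covers a nilpotent block of $Y\unlhd G$, where $Z\le Y$. By Külshammer--Puig~\cite{KP}, $B$ is Morita equivalent to a block, with defect group isomorphic to $D$, of a central $p'$-extension of a group of order $|G:Y||D\cap Y|$. Minimality forces $Y=Z\times(D\cap Y)$. In particular, $\OO_{p'}(G)=Z$.

Assume that $G$ has a component $X_1$, and let $X$ be the product of its conjugates. Let $c$ and $c_1$ be the block idempotents of $X$ and $X_1$ lying under $B$. Then $R:=D\cap X$ is a defect group of $c$. If $R\unlhd G$, then $B$ covers a block of $XZ$ with central defect group, contrary to the first paragraph. Hence $M:=\N_G(R)<G$. Put $N:=\N_X(R)$ and $c_0:=\Br_R(c)$, and identify $M/N$ with $G/X$.

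Since $l(B)=1$, the stabilizer of $c_1$ in $\Aut(X_1)$ is transitive on $\IBr(c_1)$ by \cite[Lemma~2.5]{JZZ}. In this situation \cite[Propositions~1.3 and 2.3]{ZZ} provide a cocycle $\gamma$ of $M/N$ and a $G/X$-graded Morita equivalence between $FGc$ and $F_\gamma Mc_0$ (the grading is established in Step~4 of the proof of the second proposition). Moreover, $\gamma$ is afforded by a central $p'$-extension $\widehat M$ of $M$ in which the preimage of $\Z(G)$ is central. Thus $B$ corresponds to a block $B_1$ of $\widehat M$, and $|\widehat M:\OO_{p'}(\Z(\widehat M))|<|G:Z|$.

Let $D_1\le M$ be the isomorphic image of a defect group of $B_1$. The conjugates of $DX/X$ are the minimal subgroups $H/X$ such that all $B$-modules are relatively $H$-projective. The analogous statement holds for $D_1N/N$ and $B_1$. Graded Morita equivalences commute with induction and restriction (see \cite[Section~5.1]{Marcus}), so after conjugation we have $DN=D_1N$. Since $D\cap N=R=D_1\cap N$, both $D$ and $D_1$ have order $|R||DN:N|$. This is the order of the defect groups of $c_0$ as a block of $DN$. Now $\Br_D(c_0)=\Br_D(c)\ne0$ and $\Br_{D_1}(c_0)\ne0$. Hence $D$ and $D_1$ are defect groups of this block, and $D\cong D_1$. This contradicts the choice of $B$.

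Therefore $G$ has no components, and $\CC_G(\OO_p(G))\le Z\times\OO_p(G)$. It follows that all block idempotents of $FG$ lie in $FZ$. Thus $B$ is a twisted group algebra of $L:=G/Z$, and $D$ is a Sylow $p$-subgroup. Finally, a group which has a twisted group algebra with only one simple module is solvable. This is due to Navarro--Späth--Tiep~\cite{NST} for $p\ne5$ and to Sambale~\cite{Sambale} for $p=5$.
\end{proof}

\section{Abelian defect groups}\label{sec:abelian}

\begin{Lemma}\label{center}
Let $A$ be a twisted group algebra of $D\rtimes E$, where $D$ is an abelian $p$-group, and write $A_e=F\hat e$ for $e\in E$. Then $\Z(A)=\bigl(\bigoplus_{e\in E}FD\,[D,e]^+\hat e\bigr)^E$.
\end{Lemma}
\begin{proof}
An element $\sum_ea_e\hat e$ with $a_e\in FD$ commutes with $D$ if and only if $a_e(ede^{-1}-d)=0$ for all $d\in D$ and $e\in E$. This means that $a_e$ is invariant under multiplication by $[D,e]$, that is, $a_e\in FD\,[D,e]^+$.
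\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
By \cite[Theorem~1.1]{JZZ}, $B$ is Morita equivalent to its Brauer correspondent. By Külshammer~\cite{Kuelshammer}, it is then Morita equivalent to a twisted group algebra $A$ of $D\rtimes E$. Lemma~\ref{center} gives (i).

Let $E$ be abelian and $I:=\J((FD)^E)$. For $e\ne1$ we have $[D,e]^+\in I$. Hence $I\subseteq\J(\Z(A))\subseteq IA$. Since $I$ is central in $A$, this proves (ii).

In (iii) write $D=D_1\times D_2$ and $E=E_1\times E_2$ with $D_i\rtimes E_i\cong\AGL(1,q)$. As $E$ is abelian, the fixed points in Lemma~\ref{center} can be computed for each $e$ separately. For $e=1$ we get the basis $1$, $X:=D_1^+$, $Y:=D_2^+$, $XY$. Now let $e\ne1$. Since $A_E\cong A/\J(A)$ is simple, $E$ acts on $F\hat e$ by a non-trivial character. If $e\notin E_1\cup E_2$, then $FD\,[D,e]^+=F\cdot D^+$, and there are no non-zero fixed points. If $e\in E_1$, then the character is trivial on the cyclic group $E_1$ and hence non-trivial on $E_2$. Every non-trivial character of $E_2$ occurs exactly once in $FD_2$, namely in $\J(FD_2)$. We obtain exactly one basis element $aD_1^+\hat e$, where $a\in\J(FD_2)$. The case $e\in E_2$ is symmetric. This gives $2q-4$ elements $Z_i$. The relations follow from $\J(FD_i)D_i^+=0$, and both algebras in (iii) have dimension $2q$.
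\end{proof}

\section{Tools from Clifford theory}\label{sec:tools}

In this section $A$ is a twisted group algebra of an arbitrary group $K$, and $K_p$ is the set of $p$-elements of $K$. For $g\in K$ the group $\CC_K(g)$ acts on $A_g$ by a linear character $\beta_g$. It is well known that $\dim\Z(A)$ is the number of conjugacy classes of elements $g$ with $\beta_g=1$, and that $l(A)$ is the number of $p$-regular classes among them. If $g$ has $p$-part $u$ and $p'$-part $s$, then $\beta_u=1$, so $\beta_g$ is the restriction of $\beta_s$. Therefore,
\begin{equation}\label{sections}
\dim\Z(A)=\sum_{u\in K_p/K}l(A_{\CC_K(u)}).
\end{equation}

\begin{Lemma}\label{duality}
Let $Y$ be an $\mathbb F_pK$-module with dual $Y^*$. Then $\sum_{y\in Y/K}l(A_{K_y})=\sum_{\mu\in Y^*/K}l(A_{K_\mu})$.
\end{Lemma}
\begin{proof}
The left hand side counts the $K$-orbits of pairs $(s,y)$ such that $s$ is a $p'$-element fixing $y$ and $\beta_s$ is trivial on $\CC_K(s)_y$. The contribution of the class of $s$ is the multiplicity of the complex lift of $\beta_s$ in the permutation character of $\CC_K(s)$ on $\CC_Y(s)$. Now $\CC_{Y^*}(s)$ is dual to $\CC_Y(s)$, and dual modules have the same permutation character.
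\end{proof}

Let $M$ be a normal $p'$-subgroup of $K$, and let $\Irr(A_M)$ be the set of simple $A_M$-modules. For $\theta\in\Irr(A_M)$ let $\theta(1)$ be its dimension, $e_\theta$ its central idempotent and $K_\theta$ its stabilizer. Then
\begin{equation}\label{clifford}
A_{K_\theta}e_\theta=\End_F(\theta)\otimes A^\theta
\end{equation}
for a twisted group algebra $A^\theta$ of $K_\theta/M$. For an $A$-module $W$ we have $e_\theta W=\theta\otimes W_\theta$ with an $A^\theta$-module $W_\theta$, the \emph{Clifford component} of $W$ at $\theta$. The functor $W\mapsto(W_\theta)_\theta$ is a Morita equivalence between $A$ and $\prod_{\theta\in\Irr(A_M)/K}A^\theta$.

Let $U\le K$ be a $p$-subgroup and $\overline U:=UM/M$. If $\theta$ is $U$-stable, then \eqref{clifford} makes $\theta$ an endo-permutation $FU$-module of dimension prime to $p$. The Brauer quotient of $\End_F(\theta)$ at $U$ is $\End_F(\theta_U)$, where $\theta_U\in\Irr(A_{\CC_M(U)})$ is the \emph{Glauberman correspondent} of $\theta$. The map $\theta\mapsto\theta_U$ is an $\N_K(U)$-equivariant bijection $\Irr(A_M)^U\to\Irr(A_{\CC_M(U)})$, and $(\theta_R)_U=\theta_U$ for $R\unlhd U$. We need the following theorem of Dade~\cite{Dade}; for proofs see \cite{PuigDade,Turull}.

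\begin{Lemma}[Dade]\label{dade}
Let $\theta\in\Irr(A_M)^U$. The natural isomorphism $\N_{K_\theta}(U)/\CC_M(U)\cong\N_{K_\theta/M}(\overline U)$ lifts to a graded isomorphism
\[(A_{\N_K(U)})^{\theta_U}\cong(A^\theta)_{\N_{K_\theta/M}(\overline U)}.\]
\end{Lemma}

For a rational number $d>0$ we define
\[\rho(A,d):=\frac{d}{|K|}[A]\]
in the rational Grothendieck group of $A$. Every simple module has a positive coefficient in $\rho(A,d)$. We call $\rho(A,d)$ \emph{multiplicity-free} if all these coefficients are $1$.

A twisted group algebra $A'$ of $K'$ is called a \emph{pullback} of $A$ if we are given a homomorphism $f\colon K'\to K$, whose kernel is a $p$-group, and an algebra homomorphism $A'\to A$ mapping each $A'_g$ onto $A_{f(g)}$. For example, $A_H$ is a pullback of $A$, and $A$ is a pullback of $A_{K/Q}$ for every normal $p$-subgroup $Q$.

\begin{Lemma}\label{rho}\hfill
\begin{enumerate}[(i)]
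\item If $A'$ is a pullback of $A$, then $\rho(A,d)$ restricts to $\rho(A',d)$.
\item The Clifford component of $\rho(A,d)$ at $\theta$ is $\rho(A^\theta,d\,\theta(1)/|M|)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The class $\rho(A,d)$ is characterized by having degree $d$ and a Brauer character which vanishes on all non-trivial $p'$-elements of $K$. This gives (i). The Clifford component of the regular module is free of dimension $|K|\theta(1)/|M|$, which gives (ii).
\end{proof}

Finally, we need a substitute for the Brauer construction. For a $p$-group $U$ and an $FU$-module $X$ put
\[X[U]:=\bigoplus_Y\Hom_U(Y,X)/\operatorname{rad}(Y,X).\]
Here $Y$ runs through the isomorphism types of indecomposable $FU$-modules of dimension prime to $p$, and $\operatorname{rad}(Y,X)$ is the space of maps which are not split injective. Thus $\dim X[U]$ is the number of summands of dimension prime to $p$ in a decomposition of $X$ into indecomposable modules. The construction is an additive functor. In particular, if $W$ is an $A$-module and $U\le K$, then $W[U]$ is an $A_{\CC_K(U)}$-module.

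\begin{Lemma}\label{summands}\hfill
\begin{enumerate}[(i)]
\item If $R\le U$, then $\dim X[U]\le\dim X[R]$. If $\dim X[U]=\dim X$, then $U$ acts trivially on $X$.
\item If $X$ is induced from a proper subgroup, then $X[U]=0$. Relative traces from proper subgroups act as zero on $X[U]$ for every $X$.
\item Let $X$ be an endo-permutation module of dimension prime to $p$. Then $\End_F(X[U])$ is the Brauer quotient of $\End_F(X)$. For every $FU$-module $X'$ we have $(X\otimes X')[U]\cong X[U]\otimes X'[U]$ as modules over $\End_U(X)\otimes\End_U(X')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is clear from the description of $\dim X[U]$. Part (ii) follows from Green's indecomposability theorem, since a relative trace factors through an induced module.

For (iii) we use the semisimplification of the category of $FU$-modules (see \cite{BC,EO}). This quotient is a semisimple tensor category whose simple objects are the modules $Y$ above, and $X[U]$ is the sum of the multiplicity spaces of the image of $X$. By \cite{DadeEndo}, $X$ has only one isomorphism type $X_0$ of indecomposable summands with vertex $U$. Moreover, $X_0^*\otimes X_0$ is the direct sum of $F$ and of modules induced from proper subgroups. So the image of $X$ is a multiple of a single invertible object. Tensoring with such an object permutes the simple objects, and the tensor formula follows. Also, $\End_U(X)\to\End_F(X[U])$ is surjective. By (ii) it factors through the Brauer quotient, which is a simple algebra.
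\end{proof}

\begin{Lemma}\label{compatible}
Let $W$ be an $A$-module and $\theta\in\Irr(A_M)^U$. There is a graded isomorphism $(A_{\CC_K(U)})^{\theta_U}\cong(A^\theta)_{\CC_{K_\theta/M}(\overline U)}$ under which the Clifford component of $W[U]$ at $\theta_U$ is $W_\theta[\overline U]$.
\end{Lemma}
\begin{proof}
Taking Brauer quotients in \eqref{clifford} gives
\[A_{\CC_{K_\theta}(U)}e_{\theta_U}=\End_F(\theta_U)\otimes(A^\theta)_{\CC_{K_\theta/M}(\overline U)},\]
and hence the isomorphism. The summands $e_\eta W$ for which $\eta$ is not $U$-stable add up to $FU$-modules induced from proper subgroups. So Lemma~\ref{summands} yields $W[U]=\bigoplus_\eta\eta_U\otimes W_\eta[\overline U]$, where $\eta$ runs through $\Irr(A_M)^U$. A homogeneous element of $A_{\CC_{K_\theta}(U)}$ acts on $\theta\otimes W_\theta$ as $a\otimes b$, where $a\in\End_F(\theta)$ and $b\in A^\theta$ are $U$-fixed. On $\theta_U\otimes W_\theta[\overline U]$ it therefore acts as $\Br_U(a)\otimes b$, as required.
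\end{proof}

\section{The dimension of the center}\label{sec:ineq}

We keep the notation of the previous section. Let $n$ be a conjugation invariant function from the $p$-subgroups of $K$ to the positive rationals, and write $n(u):=n(\langle u\rangle)$. We say that an $A$-module $W$ \emph{realizes} $n$ if the class of $W[U]$ is $\rho(A_{\CC_K(U)},n(U))$ for every $p$-subgroup $U\le K$. For a $p$-subgroup $R$ we define a function $n^R$ on the $p$-subgroups of $\N_K(R)/R$ by $n^R(U/R):=n(U)$. We call $n$ \emph{admissible} for $A$ if every $n^R$ is realized by some $A_{\N_K(R)/R}$-module.

If $n$ is admissible, then all coefficients of $\rho(A_{\CC_K(U)},n(U))$ are positive integers. Moreover, Lemma~\ref{summands}(i) gives
\begin{equation}\label{monotone}
n(U)\le n(R)\qquad\text{for }R\le U.
\end{equation}
For a normal $p'$-subgroup $M$ and $\theta\in\Irr(A_M)$ we define a function on the $p$-subgroups of $K_\theta/M$ by
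\[n_\theta(\overline U):=\frac{n(U)\,\theta_U(1)}{|\CC_M(U)|}.\]
This is well defined, since $\overline U$ determines $U$ up to conjugation in $M$.

\begin{Lemma}\label{closure}\hfill
\begin{enumerate}[(i)]
\item If $n$ is admissible for $A$, then $U\mapsto n(f(U))$ is admissible for every pullback $A'$ of $A$, and every $n^R$ is admissible for $A_{\N_K(R)/R}$.
\item The function $n$ is admissible for $A$ if and only if $n_\theta$ is admissible for $A^\theta$ for every $\theta\in\Irr(A_M)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $W$ realizes $n$, then its restriction to $A'$ realizes $U\mapsto n(f(U))$ by Lemma~\ref{rho}(i). For the first claim, apply this to the maps $\N_{K'}(R)/R\to\N_K(f(R))/f(R)$, whose kernels are $p$-groups. For the second, apply it to the inclusions $(\N_K(R)\cap\N_K(S))/S\le\N_K(S)/S$, where $R\unlhd S$.

(ii) By Lemmas~\ref{rho}(ii) and \ref{compatible}, a module $W$ realizes $n$ if and only if every $W_\theta$ realizes $n_\theta$. The components $W_\theta$ can be prescribed freely on a set of orbit representatives. Hence $n$ can be realized if and only if every $n_\theta$ can be realized.

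We apply this observation to $A_{\N_K(R)/R}$, the function $n^R$ and the normal $p'$-subgroup $\CC_M(R)R/R$. The simple modules for this subgroup are the $\theta_R$ with $\theta\in\Irr(A_M)^R$. By Lemma~\ref{dade}, the associated algebras are $(A^\theta)_{\N_{K_\theta/M}(\overline R)/\overline R}$. The transitivity of the Glauberman correspondence gives $(n^R)_{\theta_R}=(n_\theta)^{\overline R}$. So $n^R$ can be realized if and only if $(n_\theta)^{\overline R}$ can be realized for all $\theta\in\Irr(A_M)^R$. Every $p$-subgroup of $K_\theta/M$ has the form $\overline R$, and the claim follows.
\end{proof}

The following induction resembles the proof of Alperin's weight conjecture for $p$-solvable groups (see \cite{IN}).

\begin{Proposition}\label{bound}
Let $K$ be solvable, and let $n$ be admissible for $A$. Then
\[l(A)\le\|n\|:=\frac1{|K|}\sum_{u\in K_p}n(u)^2,\]
with equality if and only if $\rho(A,n(1))$ is multiplicity-free.
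\end{Proposition}
\begin{proof}
We use induction on $|K|$, the case $K=1$ being clear. Suppose that $M:=\OO_{p'}(K)\ne1$. For $u\in K_p$ the coset $uM$ contains exactly $|M:\CC_M(u)|$ $p$-elements, and they are conjugate to $u$. Also, the sum of $\theta_{\langle u\rangle}(1)^2$ over the $u$-stable $\theta$ is $|\CC_M(u)|$. Hence
\[\sum_{\theta\in\Irr(A_M)/K}\|n_\theta\|
=\frac{|M|}{|K|}\sum_{uM\in(K/M)_p}\ \sum_{\theta\in\Irr(A_M)^u}\frac{n(u)^2\,\theta_{\langle u\rangle}(1)^2}{|\CC_M(u)|^2}
=\frac1{|K|}\sum_{uM\in(K/M)_p}|M:\CC_M(u)|\,n(u)^2=\|n\|,\]
where the representatives $u$ are $p$-elements. On the other hand, $l(A)=\sum_{\theta\in\Irr(A_M)/K}l(A^\theta)$. Both assertions now follow by induction from Lemmas~\ref{closure}(ii) and \ref{rho}(ii).

Otherwise $Q:=\OO_p(K)\ne1$. By induction and \eqref{monotone},
\begin{equation}\label{chain}
l(A)=l(A_{K/Q})\le\|n^Q\|=\frac1{|K|}\sum_{u\in K_p}n(Q\langle u\rangle)^2\le\|n\|.
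\end{equation}
The coefficients of $\rho(A,n(1))$ are $n(1)/n(Q)$ times those of $\rho(A_{K/Q},n(Q))$, and the latter are positive integers. Thus $\rho(A,n(1))$ is multiplicity-free if and only if $n(1)=n(Q)$ and the first inequality in \eqref{chain} is an equality. It remains to show that $n(1)=n(Q)$ is equivalent to equality in the second one. It is necessary, as the term $u=1$ shows. Conversely, let $n(1)=n(Q)$. Then $Q$ acts trivially on a module realizing $n$ by Lemma~\ref{summands}(i). Hence $n(Q\langle u\rangle)=n(u)$ for all $u\in K_p$.
\end{proof}

For a solvable group $L$ with Sylow $p$-subgroup $D$ and a $p$-subgroup $U\le L$ we put
\[\Omega:=\{gD:g\in L\},\qquad n_L(U):=\sqrt{|\Omega^U|}.\]
If $N$ is a normal $p$-subgroup, then $n_L(U)=n_{L/N}(UN/N)$. Now let $N$ be a normal $p'$-subgroup. Then every $U$-stable $N$-orbit on $\Omega$ is regular and contains a fixed point of $U$, so it contains exactly $|\CC_N(U)|$ fixed points. It follows that
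\begin{equation}\label{product}
n_L(U)^2=\prod_X|\CC_X(U)|,
\end{equation}
where $X$ runs through the $p'$-factors of any series of normal subgroups of $L$ whose factors are $p$-groups or $p'$-groups.

\begin{Proposition}\label{canonical}
Let $A$ be a twisted group algebra of a solvable group $L$ with only one simple module $V$. Then $n_L$ is admissible for $A$, and $\dim V=n_L(1)$.
\end{Proposition}
\begin{proof}
We use induction on $|L|$. Let $N$ be a minimal normal subgroup of $L\ne1$, say a $q$-group. If $q=p$, we pass to $A_{L/N}$ and use Lemma~\ref{closure}(i). So let $q\ne p$. Then $L$ is transitive on $\Irr(A_N)$, and every $A^\theta$ has only one simple module. We claim that
\begin{equation}\label{claim}
(n_L)_\theta=n_{L_\theta/N}\qquad(\theta\in\Irr(A_N)).
\end{equation}
Given this, $n_L$ is admissible by Lemma~\ref{closure}(ii), and $\dim V=|L:L_\theta|\theta(1)^2n_L(1)/|N|=n_L(1)$.

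The radical of the alternating form $(x,y)\mapsto\beta_x(y)$ on $N$ is normal in $L$. Hence $A_N$ is simple or commutative. If it is simple, then $L_\theta=L$ and $\theta_U(1)^2=|\CC_N(U)|$. So \eqref{claim} follows from \eqref{product}.

Let $A_N$ be commutative. Then $N^*:=\Hom(N,F^\times)$ acts regularly on $\Irr(A_N)$. The group $C:=\CC_L(N)$ acts on this set through an $L$-equivariant homomorphism $\tau\colon C\to N^*$. Since $N^*$ is an irreducible $L$-module, $\tau$ is trivial or surjective. Suppose that it is trivial. Then $C<L$ by transitivity. A minimal normal subgroup $Y/C$ of $L/C$ is an $r$-group for a prime $r\ne q$, and $\CC_{N^*}(Y)=1$. Hence $Y$ has exactly one fixed point on $\Irr(A_N)$. This point is fixed by $L$, which contradicts transitivity.

So $\tau$ is surjective. Writing $C_0$ for its kernel, we have $L=L_\theta C$, $L_\theta\cap C=C_0$ and $C/C_0\cong N^*$. Take a chief series of $L$ through $N\le C_0<C$. Its intersection with $L_\theta$ has the same factors, except that $C/C_0$ disappears. For a $p$-subgroup $U\le L_\theta$ we have $|\CC_{N^*}(U)|=|\CC_N(U)|$. Therefore \eqref{product} gives
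\[n_L(U)^2=|\CC_N(U)|^2\,n_{L_\theta/N}(UN/N)^2.\]
Since $\theta_U(1)=1$, this is \eqref{claim}.
\end{proof}

\begin{Corollary}\label{local}
In the situation of Proposition~\ref{canonical}, let $u\in L_p$ and $\langle u\rangle\le K\le\CC_L(u)$. Then $l(A_K)\le|\Omega^u/K|$, with equality if and only if $\rho(A_K,n_L(u))$ is multiplicity-free.
\end{Corollary}
\begin{proof}
Apply Proposition~\ref{bound} to $A_{K/\langle u\rangle}$ and the restriction of $(n_L)^{\langle u\rangle}$. The resulting bound is
\[\frac1{|K|}\sum_{v\in K_p}|\Omega^{\langle u,v\rangle}|.\]
Only $p$-elements have fixed points on $\Omega$, so this is the number of $K$-orbits on $\Omega^u$.
\end{proof}

Let $n$ be admissible for a twisted group algebra $A$ of $K$. We call $(A,n)$ \emph{tight} if $\rho(A_{\CC_K(u)},n(u))$ is multiplicity-free for every $u\in K_p$.

\begin{Proposition}\label{inequality}
Let $A$ be a twisted group algebra of a solvable group $L$ with $l(A)=1$, and let $D$ be a Sylow $p$-subgroup of $L$. Then $\dim\Z(A)\le k(D)$, with equality if and only if $(A,n_L)$ is tight.
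\end{Proposition}
\begin{proof}
Counting the $L$-orbits on $\{(u,\omega)\in L_p\times\Omega:u\omega=\omega\}$ in two ways gives
\[k(D)=\sum_{u\in L_p/L}|\Omega^u/\CC_L(u)|.\]
Now compare with \eqref{sections} term by term, using Corollary~\ref{local}.
\end{proof}

\section{The case of equality}\label{sec:equal}

We first show that tightness passes to certain smaller groups.

\begin{Lemma}\label{descent}
Let $A$ be a twisted group algebra of $K$, and let $(A,n)$ be tight.
\begin{enumerate}[(i)]
\item Let $Q\unlhd K$ be a $p$-subgroup, and suppose that $n$ is pulled back from an admissible function $\overline n$ for $A_{K/Q}$. Then $(A_{K/Q},\overline n)$ is tight.
\item Let $M\unlhd K$ be a $p'$-subgroup, and let $R$ be a $p$-subgroup with $MR\unlhd K$. Put $N:=\N_K(R)$ and $m(U):=n(RU)$ for $p$-subgroups $U\le N$. Then $(A_N,m)$ is tight.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) For $u\in K_p$, the class $\rho((A_{K/Q})_{\CC_{K/Q}(uQ)},n(u))$ has positive integral coefficients. Its restriction to $A_{\CC_K(u)}$ is multiplicity-free, so the class itself is multiplicity-free.

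(ii) By Lemmas~\ref{rho}(ii) and \ref{compatible}, an admissible pair is tight if and only if all its Clifford components $(A^\theta,n_\theta)$ are tight. The function $m$ is pulled back from $n^R$, so it is admissible. We consider its components with respect to $\CC_M(R)\unlhd N$. Let $\theta\in\Irr(A_M)^R$. Since $\overline R\unlhd K_\theta/M$, Lemma~\ref{dade} gives $(A_N)^{\theta_R}\cong A^\theta$. Under this isomorphism,
\[m_{\theta_R}(\overline U)=n_\theta(\overline R\,\overline U)\le n_\theta(\overline U)\]
by \eqref{monotone}. The coefficients to be checked for $m_{\theta_R}$ are therefore positive integers which do not exceed those for $n_\theta$. So they are equal to $1$.
\end{proof}

\begin{Lemma}\label{split}
Let $L=Q\rtimes H$ be solvable, where $Q$ is an elementary abelian $p$-group. Let $A$ be a twisted group algebra of $L$ with $l(A)=1$. Then $(A,n_L)$ is tight if and only if its restriction to $H_\mu$ is tight for every $\mu\in Q^*:=\Hom(Q,\mathbb F_p)$.
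\end{Lemma}
\begin{proof}
The $p$-elements of $L$ are the products $vu$ with $v\in Q$ and $u\in H_p$. Fix $u$, and put $C:=\CC_H(u)$ and $Y:=Q/[Q,u]$. If $y\in Y$ is the image of $v$, then the projection $L\to H$ maps $\CC_L(vu)$ onto $C_y$. Moreover, $n_L(vu)=n_L(u)$. By Corollary~\ref{local}, the tightness condition holds at all elements of $Qu$ if and only if
\[\sum_{y\in Y/C}l(A_{C_y})=\sum_{y\in Y/C}|\Omega^u/C_y|.\]
The right hand side is the number of $C$-orbits on $Y\times\Omega^u$, which depends only on the permutation character of $Y$. Together with Lemma~\ref{duality}, this shows that neither side changes if $Y$ is replaced by $Y^*=\CC_{Q^*}(u)$. By Corollary~\ref{local} again, the equation for $Y^*$ says that $\rho(A_{C_\mu},n_L(u))$ is multiplicity-free for all $\mu\in Q^*$ fixed by $u$. Since $C_\mu=\CC_{H_\mu}(u)$, the lemma follows.
\end{proof}

In the next proof we use the Hall--Higman lemmas and Thompson's $P\times Q$ lemma (see \cite[Sections~5.3 and 6.3]{Gorenstein}). The last step is a special case of the result of Okuyama--Tsushima~\cite{OT}.

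\begin{Proposition}\label{equality}
Let $A$ be a twisted group algebra of a solvable group $L$ such that $l(A)=1$ and $\OO_{p'}(L)=1$. If $(A,n_L)$ is tight, then $L$ is a $p$-group.
\end{Proposition}
\begin{proof}
Let $L$ be a counterexample of minimal order, and let $V$ be the simple $A$-module. Put $Q:=\OO_p(L)$, and let $E$ be a Hall $p'$-subgroup of $\OO_{p,p'}(L)$. Then $E\ne1$, and $E$ acts faithfully on $Q/\Phi(Q)$.

\textbf{Step 1:} $Q$ is elementary abelian, $\CC_Q(E)=1$ and $L=Q\rtimes H$ with $H:=\N_L(E)$.\\
By Lemma~\ref{descent}(i), the group $L/\Phi(Q)$ is a counterexample as well. Hence $\Phi(Q)=1$. Now $\CC_Q(E)\unlhd L$, and $E$ acts faithfully on $Q/\CC_Q(E)$. So $\OO_{p'}(L/\CC_Q(E))=1$, and the same argument gives $\CC_Q(E)=1$. The Frattini argument shows that $H$ is a complement to $Q$. Note that $\OO_p(H)=1$ and $\OO_{p'}(H)=E$.

\textbf{Step 2:} $H/E$ is a $p$-group.\\
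We may assume that $H\ne E$. Let $P$ be a Sylow $p$-subgroup of $H$, and put $R:=P\cap\OO_{p',p}(H)\ne1$. Then $N:=\N_H(R)$ satisfies $P\le N<H=EN$. We verify the hypotheses for the smaller group
\[L_1:=QN/[Q,R]=Q_1\rtimes N,\qquad Q_1:=Q/[Q,R],\]
and the algebra $A_1:=A_{QN/[Q,R]}$.

The group $H$ is transitive on $\Irr(A_E)$. The stabilizers have index dividing $\dim V$, which is prime to $p$ by Proposition~\ref{canonical}. So they all contain $ER$. It follows that $N$ is transitive on $\Irr(A_{\CC_E(R)})$, and Lemma~\ref{dade} gives $l(A_1)=l(A_N)=l(A_H)=1$.

The subgroup $\OO_{p'}(L_1)$ lies in $N$ and centralizes the normal $p$-subgroup $Q_1R$. By Hall--Higman it lies in $\CC_E(R)$. It acts trivially on $Q_1^*=\CC_{Q^*}(R)$, and hence on $Q^*$ by the $P\times Q$ lemma. Thus $\OO_{p'}(L_1)=1$.

Since $R=P\cap ER$, a coset $hP$ with $h\in H$ is fixed by $R$ if and only if $h\in N$. Consequently, $n_{L_1}(U)=n_L(RU)$ for every $p$-subgroup $U\le N$. Let $\mu\in\CC_{Q^*}(R)$. By Lemma~\ref{split}, the restriction of $(A,n_L)$ to $H_\mu$ is tight. We have $E_\mu R=H_\mu\cap ER\unlhd H_\mu$ and $N_\mu=\N_{H_\mu}(R)$. So the restriction of $(A_1,n_{L_1})$ to $N_\mu$ is tight by Lemma~\ref{descent}(ii). Now Lemma~\ref{split} shows that $(A_1,n_{L_1})$ is tight.

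By minimality, $L_1$ is a $p$-group. Since $H=EN$, so is $H/E$.

\textbf{Step 3:} Contradiction.\\
By Step~2, $A_E$ is simple with simple module $V$. Let $\mu\in Q^*$. By Lemma~\ref{split}, the restriction of $V$ to $A_{H_\mu}$ has pairwise distinct composition factors. As $H_\mu/E_\mu$ is a $p$-group, the simple $A_{H_\mu}$-modules restrict to the distinct orbit sums of $H_\mu$ on $\Irr(A_{E_\mu})$. Hence the restriction of $V$ to $A_{E_\mu}$ is multiplicity-free. Lemma~\ref{split} and Proposition~\ref{inequality}, applied to $\Lambda:=A_{QE}$, now give $\dim\Z(\Lambda)=|Q|$. Since $\Lambda=A_E\otimes\CC_\Lambda(A_E)$ and the second factor has dimension $|Q|$, we conclude that $\Lambda=A_E\otimes\Z(\Lambda)$. In particular,
\[\J(\Lambda)=\J(\Z(\Lambda))\Lambda.\]
On the other hand, $E$ has no non-zero fixed points on $\J(FQ)/\J(FQ)^2\cong F\otimes Q$. Thus $\J((FQ)^E)\subseteq\J(FQ)^2$. For $1\ne e\in E$ we have $|[Q,e]|\ge3$, and hence $[Q,e]^+\in\J(FQ)^2$. Lemma~\ref{center} therefore gives $\J(\Z(\Lambda))\subseteq\J(\Lambda)^2$. So $\J(\Lambda)=0$, although $Q\ne1$.
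\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $L$ and a twisted group algebra $A$ of $L$ as in Proposition~\ref{reduction}. Then $\Z(B)\cong\Z(A)$, and Proposition~\ref{inequality} gives $k(B)\le k(D)$. If equality holds, then $L\cong D$ by Propositions~\ref{inequality} and \ref{equality}. So $B$ is Morita equivalent to $FD$, and $B$ is nilpotent by \cite[Theorem~1.2]{ZZ}. Thus (i) implies (iii). By \cite{Puig}, (iii) implies (ii), and clearly (ii) implies (i).
\end{proof}

\section{Blocks with more simple modules}\label{sec:counter}

\begin{Lemma}\label{limit}
Let a group $X$ act on an elementary abelian $2$-group $U$ with kernel $X_0$. Then
\[\lim_{m\to\infty}\frac{k(U^m\rtimes X)}{|U|^m}=\frac{k(X_0)}{|X:X_0|}.\]
\end{Lemma}
\begin{proof}
At most $|X||U|^m/2^m$ irreducible characters of $U^m$ are fixed by an element of $X\setminus X_0$. Each of them lies under at most $|X|$ irreducible characters of $U^m\rtimes X$. All other characters have stabilizer $U^m\times X_0$. They fall into orbits of length $|X:X_0|$, and each orbit contributes $k(X_0)$ characters.
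\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $T$ be a Sylow $2$-subgroup of the symmetric group of degree $32$. Put
\[H:=\GL(2,3)\wr T,\qquad N:=\SL(2,3)^{32}\unlhd H,\qquad P:=H/N\cong C_2\wr T.\]
Let $S=SD_{16}\wr T$ be a Sylow $2$-subgroup of $H$, so that $S\cap N=Q_8^{32}$. Let $U$ be the regular $\mathbb F_2P$-module, and put $G:=U^m\rtimes H$. Then $G$ is solvable with $\OO_{2'}(G)=1$. Hence $G$ has only one $2$-block $B$, with defect group $D=U^m\rtimes S$. Since $k(\SL(2,3))=7$ and $k(Q_8)=5$, Lemma~\ref{limit} gives
\[\lim_{m\to\infty}\frac{k(B)}{k(D)}=\Bigl(\frac75\Bigr)^{32}>47000.\]

The number $l(B)$ counts the $2$-regular classes of $G/\OO_2(G)\cong S_3\wr T$. These correspond to the orbits of $T$ on the subsets of $\{1,\ldots,32\}$. The analogous number $a_i$ for degree $2^i$ satisfies $a_0=2$ and $a_{i+1}=a_i(a_i+1)/2$. This produces the sequence $2,3,6,21,231,26796$. Hence $l(B)=26796$, and $k(B)>l(B)k(D)$ for large $m$.

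Next, $D$ is self-normalizing in $G$. So $k_0(B)=|D:D'|$ by the McKay equality for solvable groups (see \cite{OW}). We have $D'=[U,P]^m\rtimes S'$, and $P$ acts faithfully on the augmentation ideal $[U,P]$. Another application of Lemma~\ref{limit} yields
\[\lim_{m\to\infty}\frac{k(B)}{k_0(B)k(D')}=\frac{k(N)}{|P:P'|\,|S:S'|\,k(S'\cap N)}.\]
Here $|P:P'|=2^6$ and $|S:S'|=2^7$. Thus $S'\cap N$ has index $2$ in $S\cap N$, and $k(S'\cap N)\le2\cdot5^{32}$. The limit is therefore at least $(7/5)^{32}/2^{14}>2$.

So both inequalities of Malle and Navarro fail for large $m$. All invariants involved are multiplicative, and a suitable direct power of $G$ proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The algebra $FD$ in Theorem~\ref{main} cannot be replaced by the Brauer correspondent $b$ of $B$. Let $B_0$ be a twisted group algebra of $A_4\times A_4$ with one simple module, so that $k(B_0)=8$. Then $B:=B_0\wr C_2$ satisfies $l(B)=1$ and $k(B)=\binom82+2\cdot8=44$. Its Brauer correspondent is a twisted group algebra of $C_2^8\rtimes(E\times C_2)$, where $E\cong C_3^2$ is diagonal. Clifford theory over $C_2^8$ gives $1+15+15+25=56$ characters for $C_2^8\rtimes E$, of which $1+3+3+1=8$ are $C_2$-stable. Hence $k(b)=24+16=40<k(B)$.

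For non-abelian $D$ we have not obtained a closed presentation of $\Z(B)$. In particular, we do not know whether $l(B)=1$ implies that the Loewy length of $\Z(B)$ is at most that of $\Z(FD)$. For abelian $D$ this holds by Külshammer--Sambale~\cite{KS}. We also do not know the smallest value of $l(B)$ for which $k(B)\le l(B)k(D)$ can fail, or whether it can fail for odd $p$.

\end{document}
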